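\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{exam}[prop]{Example}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Nm}{{\bf N}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\proof}{\noindent{\em Proof.} }
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{The Batyrev--Manin formula for adelic heights on algebraic tori}
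\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how far the asymptotic formula of Batyrev and Manin extends to
the heights of toric adelic line bundles on a $d$-dimensional torus over a
number field. The formula holds whenever the support function is H\"older
continuous with exponent $>1-1/d$, in particular in the nef case. For
$d\ge 2$ it can fail at the exponent $1-1/d$, and for canonical metrics we
find the largest possible order of the excess.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $U$ be a quasi-projective variety over a number field $K$. To a height
function $H:U(K)\to\R_{>0}$ one associates the counting function
$$
N(H,B)={\rm Card}\,\{x\in U(K)\,:\,H(x)\le B\}.
$$
In the classical situation $H$ comes from a metrized line bundle $L$ on one
projective compactification $X$ of $U$. When $X$ is close to being a Fano
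variety and the accumulating points have been removed, Batyrev and Manin
\cite{BM} predicted the following behaviour:

\medskip
{\em There is a constant $c>0$ such that
$$
N(H,B)=c\,B^{a}(\log B)^{b-1}(1+o(1)),\qquad B\to\infty,
$$
where the real number $a$ and the integer $b$ are determined by the position
of $L$ and of the canonical class relative to the effective cone of $X$.}
\medskip

For algebraic tori this is a theorem of Batyrev and Tschinkel, who treated the
anticanonical class in \cite{BT1} and all big classes in \cite{BT2}. Other
proofs and refinements are given in \cite{Sa,CLT}, and a recent treatment of
more general groups in \cite{hom}.

Some natural heights do not come from any single compactification. Examples are
the canonical heights of monomial maps \cite{Si}. Yuan and Zhang \cite{YZ} have
introduced {\em adelic line bundles} on $U$ to cover such cases. These are limits
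of metrized line bundles on higher and higher blow-ups along the boundary. The
toric case is developed in \cite{Bot,PA}, following \cite{BPS}. There the
piecewise linear support function of a toric divisor is replaced by an arbitrary
continuous homogeneous function $\psi$.

In this paper we decide whether the formula of Batyrev and Manin survives this
passage to the limit on an arbitrary torus. We have not found this question
treated in the literature. It cannot be answered by taking limits in the known
results. A small change of $\psi$ changes the height by a small power of itself,
and this hides all logarithmic factors.

Our first step is to normalize $\psi$. After multiplying it by $a$ and adding a
linear function, we obtain a function $\p$ which is at least $1$ on all non-zero
cocharacters. The cocharacters with $\p=1$ will be called {\em critical}. They
play the role of the boundary divisors which contribute to the pole of the height
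zeta-function.

The second step deals with the case in which $\p$ has no zeros except the origin.
Then there are finitely many critical vectors. As in \cite{BT1}, we attach to
their Galois orbits homomorphisms $R_{K_i/K}\Gm\to T$, and we use Hecke
characters of the fields $K_i$ and the ${\cal X}$-function of a cone. We avoid
analytic continuation by counting in translates of a fixed box. This way of
counting follows Peyre \cite{Pe}; see also \cite{Bo,hom}.

The third step concerns a phenomenon which cannot occur on a fixed
compactification: $\p$ may vanish along irrational rays, and critical vectors may
accumulate there. The number of points is then governed by sums of reciprocals of
radicals. The model for our estimates is de Bruijn's theorem \cite{dB} that
$\log\sum_{n\le x}1/{\rm rad}(n)\sim(8\log x/\log\log x)^{1/2}$.

Section 1 fixes notation for tori and their groups of divisors.

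Section 2 defines adelic heights and the invariants $a$ and $b$.

Section 3 contains the estimates valid for all adelic heights.

Section 4 is devoted to the distribution of tuples of ideals.

Section 5 gives the asymptotic formula with its constant.

Section 6 constructs heights for which the formula fails.

In section 7 we assemble these results into our main theorem:

\medskip
{\em Let $T$ be an algebraic torus of dimension $d$ over $K$, and let $H$ be an
adelic height on $T$ with support function $\psi$. Then $N(H,B)=B^{a+o(1)}$, where
$a=a(\psi)$. Moreover:

$1.$ If $\psi$ is H\"older continuous on the unit sphere with an exponent
$>1-1/d$, for instance if $\psi$ is convex, then there is a constant $c(H)>0$
such that
$$
N(H,B)=c(H)\,B^a(\log B)^{b-1}(1+o(1)).
$$

$2.$ On $\Gm^d$, $d\ge2$, there is a height with H\"older exponent $1-1/d$ for
which $N(H,B)/B^a$ grows faster than every power of $\log B$.

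$3.$ If the metrics are canonical, then
$$
N(H,B)\le B^a\exp\left(C\Big(\frac{\log B}{\log\log B}\Big)^{d/(d+1)}\right).
$$

$4.$ On $\Gm^d$, $d\ge2$, and for every $0<\alpha\le d/(d+1)$, there is a height
with canonical metrics such that
$$
\log\frac{N(H,B)}{B^a}\asymp\Big(\frac{\log B}{\log\log B}\Big)^{\alpha}.
$$}

Thus both exponents $1-1/d$ and $d/(d+1)$ are optimal. An explicit height on
$\Gm^2$, built from the norm form of $\Q(\sqrt5)$, has
$$
\log\frac{N(H,B)}{B}\sim\frac{(\log\log B)^2}{2\log\frac{1+\sqrt5}{2}}.
$$
These examples are big but not nef. They do not come from a projective variety,
so they do not contradict the conjecture in its original setting.

\section{Algebraic tori and their divisors}

For a place $v$ of $K$ let $|\cdot|_v$ be the absolute value normalized as in the
product formula. If $v$ is finite, $q_v$ denotes the cardinality of its residue
field. The absolute norm of an ideal $\ft$ is written $\Nm\ft$. We use freely
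Dirichlet's unit theorem, the prime ideal theorem for ideal classes and the
estimates of Mertens.

Let $T$ be a torus of dimension $d$ over $K$, split by a finite Galois extension
$E/K$ with group $G$. Let $M$ and $N$ be its lattices of characters and
cocharacters. We fix a $G$-invariant Euclidean norm on $N_\R$ such that
$|n|\ge1$ on $N\setminus\{0\}$. For $u\in N_\R$ we denote by $\bar u\in N_\R^G$
the average of $u$ over $G$, and for $u\ne0$ we put $\hat u=u/|u|$. The spaces
$M_\R^G$ and $N_\R^G$ are dual to each other, and
$\langle m,u\rangle=\langle m,\bar u\rangle$ for $m\in M^G_\R$.

For each $v$ we fix an extension of $|\cdot|_v$ to $E$, with decomposition group
$G_v$. Define $\lambda_v:T(K_v)\to N_\R$ by
$$
\langle m,\lambda_v(x)\rangle=-\log|m(x)|_v\qquad(m\in M),
$$
and let $\Lambda_v$ be its image. If $v$ is archimedean, then
$\Lambda_v=N_\R^{G_v}$. If $v$ is finite, then $\Lambda_v$ is a lattice in
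$N_\R^{G_v}$, and it equals $N^{G_v}\log q_v$ when $v$ is unramified in $E$.

\begin{dfn}
{\rm We put
$$
\Div(T)=\bigoplus_v\Lambda_v=\Div_f\oplus\Div_\infty,
$$
where the discrete group $\Div_f$ collects the finite places and the vector space
$\Div_\infty$ the archimedean ones. Let $\lambda=(\lambda_v):T(K)\to\Div(T)$. We
write $W$ for the kernel of $\lambda$ and $\Cl(T)$ for its cokernel. The
{\em degree} of $(u_v)\in\Div(T)$ is $\sum_v\bar u_v\in N_\R^G$.}
\end{dfn}

\begin{prop}{\rm \cite{Ono}}
The group $W$ is finite, the image of $\lambda$ is discrete, and the degree
vanishes on this image.
\end{prop}

In particular $\Gamma=\lambda(T(K))\cap\Div_\infty$ is discrete, and
$\Div_\infty/\Gamma$ is an open subgroup of $\Cl(T)$. Uniformly in
$\omega_0\in\Div_\infty$ we have
\begin{equation}
{\rm Card}\,\{\omega\in\omega_0+\Gamma\,:\,|\omega|\le R\}
\ll(1+R)^{\dim\Div_\infty}.
\label{units}
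\end{equation}
For $u\in N_\R^G$ let $\xi_T(u)\in\Div_\infty$ be the element with components
$u\,[K_v:\R]/[K:\Q]$.

For the torus $\Gm$ over a number field $F$ we write $\Div(F)$, $\Cl(F)$ and
$\xi_F$. A fractional ideal $\ft$ is regarded as an element of $\Div(F)$ of
degree $\log\Nm\ft$. The map $\deg:\Cl(F)\to\R$ has compact kernel, and $\xi_F$
is a section of it.

Let $n\in N\setminus\{0\}$, let $G_n$ be its stabilizer and $K_n=E^{G_n}$. The
homomorphism
$$
R_{K_n/K}\Gm\to T,\qquad t\mapsto\prod_{\sigma\in G/G_n}(\sigma n)(\sigma t)
$$
induces maps $\Div(K_n)\to\Div(T)$ and $\Cl(K_n)\to\Cl(T)$. All three will be
denoted by $\iota_n$.

\begin{lem}\label{iota}
{\rm (i)} $\deg\iota_n(t)=\deg(t)\,\bar n$ for $t\in\Div(K_n)$.

{\rm (ii)} $\iota_n(\xi_{K_n}(y))=\xi_T(y\bar n)$ for $y\in\R$.

{\rm (iii)} Let $v$ be finite and unramified in $E$. The primes $\fP$ of $K_n$ of
degree one over $v$ correspond bijectively to the vectors $n'\in Gn\cap N^{G_v}$.
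The divisor $\iota_n(\fP)$ is supported at $v$, where it equals $n'\log q_v$.
\end{lem}

\proof A coset $\sigma\in G/G_n$ defines a place $w(\sigma)$ of $K_n$ over $v$ by
$t\mapsto|\sigma t|_v$. The cosets which define a given place $w$ form one
$G_v$-orbit, whose length is the local degree $d_w=[K_{n,w}:K_v]$. For these
cosets $|\sigma t|_v=|t|_w^{1/d_w}$. Hence for $t=(t_w)\in\Div(K_n)$
$$
\iota_n(t)_v=\sum_{\sigma\in G/G_n}\frac{t_{w(\sigma)}}{d_{w(\sigma)}}\,\sigma n.
$$
All three statements can be read off from this formula. \qed

\section{Adelic heights and their invariants}

A function $\psi$ on $N_\R$ is called {\em homogeneous} if $\psi(tu)=t\psi(u)$
for $t\ge0$. H\"older conditions on such functions always refer to the unit
sphere.

\begin{dfn}
{\rm A {\em support function} is a continuous, homogeneous and $G$-invariant
function $\psi:N_\R\to\R$ which is positive outside the origin. An {\em adelic
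height} with support function $\psi$ is a function
$$
H(x)=\exp\Big(\sum_v\psi_v(\lambda_v(x))\Big),\qquad x\in T(K),
$$
where the $\psi_v:\Lambda_v\to\R$ are continuous,
$\psi_v(u)-\psi(u)=o(|u|)$ as $|u|\to\infty$, and $\psi_v=\psi|_{\Lambda_v}$ for
almost all $v$. We call $H$ {\em canonical} if the last equality holds for all
$v$.

We denote by $S_0$ the set of finite places which ramify in $E$ or at which
$\psi_v\ne\psi|_{\Lambda_v}$.}
\end{dfn}

\begin{rem}
{\rm For piecewise linear $\psi$ the canonical heights are those of \cite{BT1}.
Suppose that $T$ is split. Every big class on a toric compactification contains a
$\Q$-divisor with positive coefficients along all boundary components, and such a
divisor gives a support function. Every support function is a limit of functions
$\psi^{(k)}$ of this kind, in the sense that
$|\psi-\psi^{(k)}|\le\e_k\psi^{(1)}$ with $\e_k\to0$. This is convergence in the
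boundary topology of \cite{YZ}. Nef divisors give convex functions. We refer to
\cite{Bot,PA} for this dictionary, which is not used in the proofs.}
\end{rem}

\begin{dfn}
{\rm A pair $(s,m)\in\R\times M_\R^G$ is {\em admissible} if
$$
s\psi(n)+\langle m,n\rangle\ge1\quad\mbox{for all }n\in N\setminus\{0\}.
$$
Let $a=a(\psi)$ be the infimum of $s$ over the admissible pairs. If $(a,m)$ is
admissible, we call $\p=a\psi+m$ a {\em normalization} of $\psi$. The vectors
$n\in N$ with $\p(n)=1$ are the {\em critical vectors} of $\p$.}
\end{dfn}

\begin{lem}\label{norm}
We have $0<a<\infty$, and normalizations exist. Every normalization
$\p=a\psi+m$ is non-negative, and with $\p_v=a\psi_v+m$ we have
$$
a\log H(x)=\sum_v\p_v(\lambda_v(x)).
$$
\end{lem}

\proof The pair $(s,0)$ is admissible for large $s$. Adding the inequalities for
$n$ and $-n$ gives $s\ge2/(\psi(n)+\psi(-n))$. The set of admissible pairs is
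closed, and on it $m$ is bounded when $s$ is bounded. So the infimum is attained.
Rational directions are dense, so $\p\ge0$. The last statement is the product
formula. \qed

\begin{dfn}
{\rm We call $\psi$ {\em regular} if it has a {\em positive} normalization, that
is, one which vanishes only at the origin.}
\end{dfn}

\begin{prop}\label{holder}
If $\psi$ is H\"older continuous with an exponent $\theta\in(1-1/d,1]$, then
$\psi$ is regular. In particular, this holds if $\psi$ is convex or a difference
of two convex functions.
\end{prop}

\proof Let $\p$ be a normalization and suppose that $\p(u)=0$ with $|u|=1$. Then
$u$ is not a rational direction, so $d\ge2$. By Dirichlet's approximation
theorem there are arbitrarily long $n\in N$ with
$|\hat n-u|\ll|n|^{-d/(d-1)}$. For these
$$
1\le\p(n)=|n|\,\p(\hat n)\ll|n|^{1-\theta d/(d-1)}\to0,
$$
a contradiction. Finite convex functions on $N_\R$ are Lipschitz on compact sets,
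which gives the second statement. \qed

If $\p$ is a positive normalization, then $\p(u)\gg|u|$. Hence there are finitely
many critical vectors, and there is an $\eta>0$ such that
\begin{equation}
\p(n)\ge1+\eta\quad\mbox{for all non-critical }n\in N\setminus\{0\}.
\label{gap}
\end{equation}

\begin{prop}\label{balanced}
A regular $\psi$ has a positive normalization $\p$ with the following property.
The critical vectors form $r\ge1$ orbits $Ge_1,\dots,Ge_r$, and
$$
y_1^\circ\bar e_1+\cdots+y_r^\circ\bar e_r=0
$$
for some positive numbers $y^\circ_i$ with sum $1$.
\end{prop}

\proof Every positive normalization has a critical vector. Otherwise
$\p/(1+\eta)$ would give an admissible pair with $s<a$.

Choose a positive normalization with as few critical vectors as possible. Suppose
that there is no relation with positive coefficients. By Stiemke's theorem of the
alternative, there is a $\mu\in M_\R^G$ with $\langle\mu,e_i\rangle\ge0$ for all
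$i$ and $\langle\mu,e_i\rangle>0$ for some $i$. Since $|\mu|\ll\p$, it follows
from (\ref{gap}) that for small $\e>0$ the function $\p+\e\mu$ is a positive
normalization with fewer critical vectors. This is a contradiction. \qed

\begin{dfn}
{\rm For $\p$ as in \ref{balanced} we put
$$
b=r-\dim(\R\bar e_1+\cdots+\R\bar e_r)\ge1.
$$}
\end{dfn}

Theorem \ref{asymp} will show that $b$ does not depend on the choice of $\p$.

\section{Estimates for the counting function}

Let $H$ be any adelic height and $\p$ any normalization of its support function.
Fix $\kappa_0>0$ with $\psi(u)\ge\kappa_0|u|$. Our upper bounds use Rankin's
method.

\begin{prop}\label{rankin}
For $0<\delta\le1/2$ we have
$$
N(H,B)\le C(\delta)\,B^{a+\delta}\prod_{v\nmid\infty}
\Big(1+\sum_{n\in N\setminus\{0\}}q_v^{-\p(n)-\delta\psi(n)}\Big),
$$
and the product converges. If $H$ is canonical, then $C(\delta)\le\delta^{-O(1)}$.
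\end{prop}

\proof By \ref{norm},
$$
N(H,B)\le B^{a+\delta}\sum_{x\in T(K)}
\exp\Big(-\sum_v(\p_v+\delta\psi_v)(\lambda_v(x))\Big).
$$
Since $\p\ge0$, we have
$(\p_v+\delta\psi_v)(u)\ge\delta\kappa_0|u|/2-C_v(\delta)$ at every place, with
$C_v(\delta)=0$ in the canonical case.

If the finite part of $\lambda(x)$ is fixed, its archimedean part lies in one
coset of $\Gamma$. We sum over this coset using (\ref{units}), and then over all
of $\Div_f$. The group $W$, the archimedean places and the places in $S_0$
contribute $C(\delta)$. The contribution of any other place is at most the
displayed factor. This factor is $1+O_\delta(q_v^{-1-\delta\kappa_0})$. \qed

\begin{lem}\label{primes}
For fixed $\beta>0$, $C>0$ and for $D\to\infty$,
$$
\sum_{v\nmid\infty}\log\Big(1+\frac{C}{q_v}\Big(\frac{D}{\log q_v}\Big)^\beta\Big)
\ll\Big(\frac D{\log D}\Big)^\beta.
$$
\end{lem}

\proof Put $Y=(D/\log D)^\beta$, so that $\log Y\asymp\log D$. There are
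$O(Y/\log Y)$ places with $q_v\le Y$, and each contributes $O(\log D)$. The
others contribute at most
$CD^\beta\sum_{q_v>Y}q_v^{-1}(\log q_v)^{-\beta}\ll(D/\log Y)^\beta$. \qed

\begin{coro}\label{upper}
Let $H$ be canonical. Suppose that for some $\beta>0$ and all $q\ge2$, $R>0$
\begin{equation}
\sum_{n\in N\setminus\{0\}}q^{-\p(n)}e^{-|n|/R}\ll\frac{R^\beta}q+\frac1{q^2}.
\label{beta}
\end{equation}
Then
$$
\log\frac{N(H,B)}{B^a}\le C\Big(\frac{\log B}{\log\log B}\Big)^{\beta/(\beta+1)}
$$
for some constant $C$ and all large $B$. Condition $(\ref{beta})$ always holds
with $\beta=d$.
\end{coro}

\proof Put $L=\log B$ and $D=L^{1/(\beta+1)}(\log L)^{\beta/(\beta+1)}$. Apply
\ref{rankin} with $\delta=1/(\kappa_0D)$, and (\ref{beta}) with $R=D/\log q_v$.
By \ref{primes},
$$
\log\frac{N(H,B)}{B^a}\le
O\Big(\frac LD+\log D+\Big(\frac D{\log D}\Big)^\beta\Big),
$$
which is the required bound. The last statement follows from $\p(n)\ge1$ and
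$\sum_{n\ne0}e^{-|n|/R}\ll R^d$. \qed

\begin{theo}\label{exponent}
For every adelic height, $N(H,B)=B^{a+o(1)}$.
\end{theo}

\proof The upper bound follows from \ref{rankin}.

Let $0<s<a$. The inequalities $\langle m,n\rangle\ge1-s\psi(n)$, $n\ne0$, have no
common solution $m\in M_\R^G$. Those for a basis of $N$ and its negative define a
compact set. Hence some finite subsystem has no solution. By Farkas' lemma there
are vectors $n_1,\dots,n_k$ in distinct $G$-orbits and numbers $y_j>0$ such that
$$
\sum_jy_j\bar n_j=0,\qquad\sum_jy_j>s\sum_jy_j\psi(n_j).
$$

Let $U$ be large. Choose principal primes $\fP_j$ of $K_{n_j}$, of degree one
over distinct places of $K$, with $Uy_j\le\log\Nm\fP_j\le Uy_j+1$. The number of
choices is $\gg U^{-k}\exp(U\sum y_j)$. By the unit theorem, $\fP_j$ has a
generator $t_j$ whose divisor has archimedean part
$-\xi_{K_{n_j}}(\log\Nm\fP_j)+O(1)$. Put $x=\prod_j\iota_{n_j}(t_j)$.

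By \ref{iota}(ii), the archimedean part of $\lambda(x)$ is
$-\xi_T(U\sum y_j\bar n_j)+O(1)=O(1)$. By \ref{iota}(iii), different choices of
the $\fP_j$ give different points $x$, and
$\log H(x)=U\sum y_j\psi(n_j)+O(1)$. Hence $N(H,B)\ge B^s$ for all large $B$.
\qed

\section{Distribution of ideals}

For a number field $F$ let $\rho_F$ be the residue of $\zeta_F$ at $1$. We
normalize the Haar measure on $\Cl(F)$ so that $\deg^{-1}([0,1])$ has volume
$\rho_F$. All ideals in this section are integral. Uniformly in $y\in\R$ we have
\begin{equation}
\sum_{y\le\log\Nm\ft\le y+1}\Nm\ft^{-1}\ll1.
\label{box}
\end{equation}
We need Hecke's equidistribution theorem in the following form.

\begin{theo}\label{hecke}
If $f$ is continuous with compact support on $\Cl(F)$, then
$$
\lim_{y\to+\infty}\sum_\ft\frac{f(\ft-\xi_F(y))}{\Nm\ft}=\int_{\Cl(F)}f.
$$
\end{theo}

\proof Using $\xi_F$, write $\Cl(F)$ as the product of $\R$ and the compact group
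$\ker(\deg)$. Let $\chi$ be a character of the compact factor. Then
$\sum_{\Nm\ft\le X}\chi(\ft)$ is $(\rho_F+o(1))X$ if $\chi=1$, and $o(X)$
otherwise \cite[Ch.~VI, \S3 and Ch.~XV, \S5]{Lang}. Partial summation gives the
statement for the product of $\chi$ and a smooth compactly supported function of
the degree. The general case follows by uniform approximation and (\ref{box}).
\qed

In the rest of this section and in the next one, $\psi$ is regular and $\p$,
$e_i$, $y^\circ$ are as in \ref{balanced}. Put $K_i=K_{e_i}$ and
$$
\cP=\prod_{i=1}^r\Cl(K_i).
$$
This group carries the product measure $d\gamma$, the map $\deg:\cP\to\R^r$ and
its section $\xi:\R^r\to\cP$. For a tuple $\ft=(\ft_1,\dots,\ft_r)$ of ideals we
put $\Nm\ft=\prod\Nm\ft_i$.

\begin{dfn}
{\rm Let $S\supset S_0$ be a finite set of finite places. We denote by $\cT_S$
the set of tuples $\ft$ for which $\prod_iN_{K_i/K}(\ft_i)$ is squarefree and
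prime to $S$. Let $k_v$ be the number of critical vectors in $N^{G_v}$, and put
$$
c_v=\prod_{i=1}^r\ \prod_{\fP\mid v\ {\rm in}\ K_i}\Big(1-\frac1{\Nm\fP}\Big),
\qquad
\delta_S=\prod_{v\in S}c_v\prod_{v\notin S,\ v\nmid\infty}
c_v\Big(1+\frac{k_v}{q_v}\Big).
$$}
\end{dfn}

By \ref{iota}(iii) we have $c_v=1-k_v/q_v+O(q_v^{-2})$ for $v\notin S_0$. So the
product converges and $\delta_S>0$.

\begin{prop}\label{tuples}
Let $f$ be a continuous function on $\cP$ with
$f(\gamma)\ll e^{-\kappa|\deg\gamma|}$ for some $\kappa>0$. For $y\in\R^r$ put
$$
I(y)=\sum_{\ft\in\cT_S}\frac{f(\ft-\xi(y))}{\Nm\ft}.
$$
Then $I(y)\ll\exp(-\frac\kappa2\dist(y,\R^r_{\ge0}))$, and
$I(y)\to\delta_S\int_\cP f$ as $\min_iy_i\to+\infty$.
\end{prop}

\proof The estimate follows from (\ref{box}) by cutting $\R_{\ge0}^r$ into unit
cubes. It holds also for the sum of absolute values over all tuples.

By \ref{hecke}, the sum over all tuples tends to $\int f$ if $f$ is a product of
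compactly supported functions on the factors. By approximation and (\ref{box}),
the same is true for our $f$. Applying this to translates of $f$, we see that the
sum over the tuples divisible by a fixed tuple $\fd$ tends to
$\Nm\fd^{-1}\int f$. The sum of the absolute values of these terms is
$O(\Nm\fd^{-1})$, uniformly in $\fd$ and $y$.

Let $S'\supset S$ be finite, and impose the conditions defining $\cT_S$ only at
the places of $S'$. By inclusion and exclusion, prescribing the part $\fd$ of
$\ft$ above $v$ multiplies the limit by $c_v/\Nm\fd$. For $v\in S$ this part must
be trivial. For $v\notin S$ it is trivial or one of $k_v$ primes of norm $q_v$.
Hence the limit is $\int f$ times the partial product of $\delta_S$ over $S'$.

A tuple which violates the condition at some $v\notin S'$ is divisible by one of
$O(1)$ tuples $\fd$ above $v$ with $\Nm\fd\ge q_v^2$. These tuples contribute
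$O(\sum_{v\notin S'}q_v^{-2})$. It remains to let $S'$ grow. \qed

\section{The asymptotic formula}

Define $\iota:\cP\to\Cl(T)$, $\pi:\R^r\to N_\R^G$ and $\ell:\R^r\to\R$ by
$$
\iota(\gamma)=\sum_i\iota_{e_i}(\gamma_i),\qquad
\pi(y)=\sum_iy_i\bar e_i,\qquad\ell(y)=\sum_iy_i.
$$
The space $A=\ker\pi$ has dimension $b$ and contains $y^\circ$. By \ref{iota},
\begin{equation}
\deg\iota(\gamma)=\pi(\deg\gamma),\qquad
\iota(\xi(y))=0\ \mbox{ for }y\in A.
\label{inv}
\end{equation}
Fix a Haar measure $dy$ on $A$, and give $\cP/\xi(A)$ the quotient measure. The
number
$$
{\cal X}=\int_{A\cap\R^r_{\ge0}}e^{-\ell(y)}\,dy
$$
is a value of the ${\cal X}$-function of a cone in the sense of \cite{BT1}.

For $z\in\Div_f$ and $\omega\in\Div_\infty$ we write
$\p_f(z)=\sum_{v\nmid\infty}\p_v(z_v)$ and
$\p_\infty(\omega)=\sum_{v\mid\infty}\p_v(\omega_v)$.

\begin{dfn}
{\rm Let $\cZ$ be the set of $z\in\Div_f$ such that $z_v/\log q_v$ is not a
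critical vector for any $v\notin S_0$. For $z\in\cZ$ let $S(z)$ be the union of
$S_0$ and the support of $z$. For $c\in\Cl(T)$ put
$$
\Theta(c)=\sum_{\omega\in\Div_\infty,\ \omega+c=0\ {\rm in}\ \Cl(T)}
e^{-\p_\infty(\omega)}.
$$}
\end{dfn}

\begin{lem}\label{decomp}
Every element of $\Div_f$ can be written uniquely as
$z+\sum_i\iota_{e_i}(\ft_i)$ with $z\in\cZ$ and $\ft\in\cT_{S(z)}$. The value of
$\p_f$ on it is $\p_f(z)+\log\Nm\ft$. Moreover $\p_f$ is bounded below, and
$\sum_{z\in\cZ}e^{-\p_f(z)}<\infty$.
\end{lem}

\proof The first two statements follow from \ref{iota}(iii). Since $\p$ is
positive, each $\p_v$ is bounded below and grows at least linearly. The sum over
$\cZ$ is a product of convergent local sums. By (\ref{gap}), the sum at
$v\notin S_0$ is $1+O(q_v^{-1-\eta})$. \qed

\begin{theo}\label{asymp}
Let $H$ be an adelic height with regular support function. Then
$N(H,B)\sim c(H)B^a(\log B)^{b-1}$, where $c(H)=a^{b-1}c_0$ and
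$$
c_0=\frac{|W|\,{\cal X}}{(b-1)!}\sum_{z\in\cZ}\delta_{S(z)}\,e^{-\p_f(z)}
\int_{\cP/\xi(A)}\Theta(z+\iota(\gamma))\,d\gamma.
$$
The series converges and $c_0>0$.
\end{theo}

\proof Put $h=a\log H$. Let $g\ge0$ be a continuous function with compact support
on $\R$. We first show that
\begin{equation}
\Sigma(L):=\sum_{x\in T(K)}e^{-h(x)}g(h(x)-L)
=\Big(c_0\int g+o(1)\Big)L^{b-1},\qquad L\to\infty.
\label{smooth}
\end{equation}
For $c\in\Cl(T)$ and $u\in\R$ put
$$
F(c,u)=\sum_{\omega\in\Div_\infty,\ \omega+c=0}
e^{-\p_\infty(\omega)}g(u+\p_\infty(\omega)).
$$
For large $|\omega|$ we have $\p_\infty(\omega)\asymp|\omega|$. In a non-zero term
of this sum, $|\deg c|+|u|\ll1+|\omega|$. Hence, by (\ref{units}), the function
$F$ is continuous, and for some $\kappa>0$
\begin{equation}
F(c,u)\ll e^{-\kappa(|\deg c|+|u|)}.
\label{decay}
\end{equation}
In the same way $\Theta$ is continuous. By \ref{norm} and \ref{decomp},
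$$
\Sigma(L)=|W|\sum_{z\in\cZ}e^{-\p_f(z)}\,\Sigma_z(L),
$$
where
$$
\Sigma_z(L)=\sum_{\ft\in\cT_{S(z)}}
\frac{F\big(z+\iota(\ft),\ \p_f(z)+\log\Nm\ft-L\big)}{\Nm\ft}.
$$

{\em A uniform bound.} The kernel $V$ of the linear map $(\pi,\ell)$ has dimension
$b-1$, because $A=V\oplus\R y^\circ$. Hence there are $O((1+j)^{b-1})$ vectors
$y\in\Z^r_{\ge0}$ with $\ell(y)=j$ and $\pi(y)$ in a given unit ball. By
(\ref{box}), (\ref{inv}) and (\ref{decay}),
\begin{equation}
\Sigma_z(L)\ll\sum_{j\ge0}(1+j)^{b-1}e^{-\kappa|j+\p_f(z)-L|}\ll(1+L)^{b-1}.
\label{unif}
\end{equation}
This holds uniformly in $z\in\cZ$ and $L\ge0$, since $\p_f$ is bounded below. By
dominated convergence it suffices to find the limit of $L^{1-b}\Sigma_z(L)$ for
fixed $z$.

\medskip
{\em The limit for fixed $z$.} Put
$$
f(\gamma)=F\big(z+\iota(\gamma),\ \p_f(z)+\ell(\deg\gamma)\big).
$$
By (\ref{inv}), $f$ is invariant under $\xi(V)$, and the numerator in
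$\Sigma_z(L)$ equals $f(\ft-\xi(Ly^\circ))$.

Let $dw$ be the Haar measure on $V$ such that $dy=dw\,dt$ for $y=w+ty^\circ$.
Choose a linear projection $p:\R^r\to V$ and a continuous compactly supported
function $\chi\ge0$ on $V$ with $\int\chi\,dw=1$. Put
$f_1(\gamma)=f(\gamma)\chi(p(\deg\gamma))$. Then
$$
f(\gamma)=\int_Vf_1(\gamma-\xi(w))\,dw.
$$
Since $(\pi,\ell,p)$ is injective, (\ref{decay}) shows that $f_1$ satisfies the
hypothesis of \ref{tuples}. Let $I$ be the function attached there to $f_1$ and
$S(z)$. We obtain
$$
\Sigma_z(L)=\int_VI(Ly^\circ+w)\,dw=L^{b-1}\int_VI(L(y^\circ+w))\,dw.
$$

For $L\ge1$ the last integrand is
$\ll\exp(-\kappa'\dist(y^\circ+w,\R^r_{\ge0}))$ with some $\kappa'>0$. This is
integrable over $V$, because $V\cap\R^r_{\ge0}=\{0\}$. Consider the polytope
$$
\Delta=\{w\in V\,:\,y^\circ+w\in\R^r_{\ge0}\}.
$$
Outside $\Delta$ the integrand tends to $0$. Since all $y_i^\circ$ are positive,
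all coordinates of $y^\circ+w$ are positive for almost every $w\in\Delta$. For
such $w$ the integrand tends to $\delta_{S(z)}\int f_1$. Therefore
$$
\lim_{L\to\infty}L^{1-b}\Sigma_z(L)
=\delta_{S(z)}\,{\rm vol}(\Delta)\int_\cP f_1.
$$
Integrating first along $\xi(V)$ and then along $\xi(\R y^\circ)$, we find
$$
\int_\cP f_1=\int_{\cP/\xi(V)}f
=\int_\R g\cdot\int_{\cP/\xi(A)}\Theta(z+\iota(\gamma))\,d\gamma.
$$
Moreover
${\cal X}={\rm vol}(\Delta)\int_0^\infty e^{-t}t^{b-1}dt=(b-1)!\,{\rm vol}(\Delta)$.
This proves (\ref{smooth}) and the convergence of the series for $c_0$. All terms
of the series are non-negative. The term $z=0$ is positive, since $\Theta(0)>0$.

\medskip
{\em Removing the test function.} By approximation from above and below,
(\ref{smooth}) remains true for the function $g$ which equals $e^u$ on $(-J,0]$
and $0$ elsewhere. Thus the number of points with $L-J<h(x)\le L$ is
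$$
\big(c_0(1-e^{-J})+o(1)\big)e^LL^{b-1}.
$$
By (\ref{unif}), there are $O(e^j(1+j)^{b-1})$ points with $j\le h(x)\le j+1$ for
each $j\ge0$. There are finitely many with $h(x)\le0$. So the number of points
with $h(x)\le L-J$ is $O(e^{L-J}L^{b-1})$ for $L\ge J\ge1$. We let $J\to\infty$ and
put $L=a\log B$. \qed

\begin{exam}
{\rm Let $T=\Gm^d$ over $\Q$, let $H$ be canonical, and suppose that the $e_i$
span $\R^d$. Then $\cP=\R^r$, $\Cl(T)=\R^d$ and $\Theta(u)=e^{-\p(-u)}$. Choose
$dy$ so that the quotient measure is the Lebesgue measure on $\R^d$. The constant
takes the familiar form
$$
c_0=\frac{{\cal X}}{(b-1)!}\cdot2^d\int_{\R^d}e^{-\p(u)}du\cdot
\prod_p\Big(1-\frac1p\Big)^r\sum_{n\in\Z^d}p^{-\p(n)}.
$$}
\end{exam}

\begin{exam}
{\rm Let $T$ be split and let $\psi$ be a norm, with minimum $\mu$ on
$N\setminus\{0\}$. Then $a=1/\mu$, and one can take $\p=\psi/\mu$. So $b$ is the
number of shortest vectors minus the dimension of their span. For the lattice
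$E_8$ with its Euclidean norm we get $N(H,B)\sim cB^{1/\sqrt2}(\log B)^{231}$.

Now let $\Phi$ be the automorphism of $\Gm^2$ given by a matrix in ${\rm SL}_2(\Z)$
with an eigenvalue $\vartheta>1$, and let $P_\pm$ be the projections to its
eigenlines. The sum $h_0$ of the logarithmic Weil heights of the coordinates has
the support function $\psi_0(u)=(|u_1|+|u_2|)/2$. The dynamical height
$$
\lim_{k\to\infty}\vartheta^{-k}\big(h_0(\Phi^kx)+h_0(\Phi^{-k}x)\big)
$$
has the support function $\psi_0(P_+u)+\psi_0(P_-u)$. This is a norm which is not
piecewise linear on any rational fan. Theorem \ref{asymp} applies to it.}
\end{exam}

\section{Heights with infinitely many critical vectors}

In this section $T=\Gm^d$ with $d\ge2$, and $N=\Z^d$ carries the standard norm.
We write $\ell(u)$ for the sum of the coordinates of $u\in\R^d$, and $L=\log B$.
Let $\cC_0$ be the set consisting of $(1,\dots,1)$ and the negatives of the
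standard basis vectors.

\begin{dfn}
{\rm Let $\cC\subset\Z_{>0}^d$ be a set of primitive vectors. A continuous
homogeneous function $\p$ on $\R^d$ is {\em adapted to} $\cC$ if the following
hold:

(i) $\p\ge1$ on $\Z^d\setminus\{0\}$;

(ii) $\p=1$ on $\cC_0\cup\cC$;

(iii) all zeros of $\p$ lie in $\R^d_{\ge0}$.}
\end{dfn}

\begin{lem}\label{adapted}
If $\p$ is adapted to $\cC$, then $H_\p(x)=\exp\sum_v\p(\lambda_v(x))$ is a
canonical adelic height with $a=1$, and $\p$ is a normalization of its support
function.
\end{lem}

\proof The function $\p$ is non-negative. It has a positive minimum on the part of
the unit sphere where $\ell\le0$. Hence $\psi=\p+\e\ell$ is a support function for
small $\e>0$. By the product formula its canonical height is $H_\p$.

The pair $(1,-\e\ell)$ is admissible. The vectors of $\cC_0$ have sum $0$, so
adding their inequalities gives $s\ge1$ for every admissible pair $(s,m)$. \qed

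For $R>0$ and $D\ge1$ put
$$
\nu(R)={\rm Card}\,\{e\in\cC\,:\,\ell(e)\le R\},\qquad
\Pi(D)=\prod_{v\nmid\infty}\Big(1+\frac{\nu(D/\log q_v)}{q_v}\Big).
$$

\begin{prop}\label{lower}
Let $\p$ be adapted to $\cC$. If $B$ is large, $D\le L/(4d+4)$ and
$D\log\Pi(D)\le L/8$, then
$$
N(H_\p,B)\gg\Pi(D)\,B\,L^{-d-1},
$$
with an implied constant depending only on $K$ and $\p$.
\end{prop}

\proof Consider the families $z=(n_v)_{v\nmid\infty}$ with
$n_v\in\cC\cup\{0\}$ and $\ell(n_v)\log q_v\le D$. Put
$$
{\rm rad}(z)=\prod_{n_v\ne0}q_v,\qquad m(z)=\sum_v\ell(n_v)\log q_v.
$$
Then $\log{\rm rad}(z)\le m(z)$ and $\sum_z1/{\rm rad}(z)=\Pi(D)$.

Give $z$ the probability $1/({\rm rad}(z)\Pi(D))$. Since $t/(1+t)\le\log(1+t)$,
the expected number of non-zero $n_v$ is at most $\log\Pi(D)$. By Markov's
inequality, $m(z)\le2D\log\Pi(D)\le L/4$ with probability at least $1/2$. Thus
\begin{equation}
\sum_{m(z)\le L/4}\frac1{{\rm rad}(z)}\ge\frac{\Pi(D)}2.
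\label{markov}
\end{equation}

Fix $z$ with $m(z)\le L/4$. Let $\fz_i$ be the ideal whose order at $v$ is the
$i$-th coordinate of $n_v$, and put $\fz_0=(1)$. Then
$\sum_i\log\Nm\fz_i=m(z)$. With a large constant $C_0$, define $U$ by
$$
(d+1)U+m(z)+\log{\rm rad}(z)+C_0=L.
$$
For large $B$ we have $U>L/(4d+4)\ge D$. Choose distinct primes
$\fP_0,\dots,\fP_d$ such that $\fP_i$ lies in the ideal class of $\fz_i$ and
$$
0\le\log\Nm\fP_i-\log\Nm\fz_i-U\le1.
$$
The number of choices is
$\gg L^{-d-1}e^{(d+1)U+m(z)}\gg BL^{-d-1}/{\rm rad}(z)$.

For $1\le i\le d$, the ideal $\fz_i\fP_0\fP_i^{-1}$ is principal, and the
logarithm of its norm lies in $[-1,1]$. It therefore has a generator $x_i$ with
$\log|x_i|_v=O(1)$ at all archimedean places. Put $x=(x_1,\dots,x_d)$.

The primes in the support of $z$ have norm at most $e^D$, while the $\fP_i$ have
larger norm. So $x$ determines $z$ and the $\fP_i$. At each $\fP_i$ the vector of
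orders of $x$ belongs to $\cC_0$. Hence
$$
\log H_\p(x)=\log{\rm rad}(z)+\sum_{i=0}^d\log\Nm\fP_i+O(1)\le L
$$
if $C_0$ is large enough. We sum over $z$ and use (\ref{markov}). \qed

We begin with the critical H\"older exponent.

\begin{theo}\label{critical}
There is a canonical adelic height $H$ on $\Gm^d$ with $a=1$, whose support
function is H\"older continuous with exponent $1-1/d$, such that
$N(H,B)/(B(\log B)^k)\to\infty$ for every $k$.
\end{theo}

\proof Put $\theta=1-1/d$ and $\rho=1/\theta$. Let $u$ be the unit vector in the
direction of $(1,2^{1/d},\dots,2^{(d-1)/d})$. Let $\beta_1,\dots,\beta_d$ be the
basis of $\Q(2^{1/d})$ which is dual to these $d$ numbers for the trace form. Of
the $d$ conjugates of the linear form $\sum n_i\beta_i$, exactly $d-1$ vanish at
$u$. The product of all conjugates takes non-zero rational values with bounded
denominators on $\Z^d\setminus\{0\}$. This gives the classical estimate
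\begin{equation}
|n|\,\dist(n,\R u)^{d-1}\gg1,\quad\mbox{and hence}\quad
|\hat n-u|\gg|n|^{-\rho}\qquad(n\ne0).
\label{bad}
\end{equation}
By Dirichlet's theorem there is an infinite set $\cC\subset\Z^d_{>0}$ of primitive
vectors $e$ with $|\hat e-u|\ll|e|^{-\rho}$.

We claim that there is an $\e>0$ such that
\begin{equation}
|\hat n-\hat e|\ge\e|n|^{-\rho}\qquad
(e\in\cC_0\cup\cC,\ n\in\Z^d,\ 0<|n|<|e|).
\label{sep}
\end{equation}
Such $n$ and $e$ are linearly independent, because $e$ is primitive. This settles
the finitely many cases with $e\in\cC_0$.

Suppose that (\ref{sep}) fails for some $e\in\cC$, where $\e$ is small. By
(\ref{bad}) we get $|\hat e-u|\gg|n|^{-\rho}$, so $|n|\gg|e|$. Hence $n=te+n_0$
with $t=|n|/|e|$ and $|n_0|\ll\e|e|^{1-\rho}$. Choose integers
$1\le j\le\e^{-1/2}$ and $j'$ with $|jt-j'|\le\e^{1/2}$. The non-zero lattice
vector $n'=jn-j'e=(jt-j')e+jn_0$ satisfies
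$$
|n'|\ll\e^{1/2}|e|,\qquad\dist(n',\R u)\ll\e^{1/2}|e|^{1-\rho}.
$$
Since $(\rho-1)(d-1)=1$, this contradicts (\ref{bad}) for small $\e$. The claim
is proved.

Define a homogeneous function $\p$ by its values on the unit sphere:
$$
\p(w)=\inf_{e\in\cC_0\cup\cC}\Big(\frac1{|e|}+\e^{-\theta}|w-\hat e|^\theta\Big).
$$
It is H\"older continuous with exponent $\theta$, and its only zero on the sphere
is $u$. For $w=\hat n$, each expression in the infimum is at least $1/|n|$. This
is clear if $|n|\ge|e|$, and follows from (\ref{sep}) otherwise. For $n=e$
equality holds. So $\p$ is adapted to $\cC$.

It is then adapted to every subset of $\cC$ as well. For a subset with $k$
elements, Mertens' estimate gives $\log\Pi(D)=k\log D+O_k(1)$. We apply
\ref{lower} with $D=L/(\log L)^2$ and get $N(H_\p,B)\gg_kBL^{k-d-2}$. Since $k$ is
arbitrary, the theorem follows. \qed

In dimension two one can give an explicit height of this kind.

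\begin{prop}\label{golden}
Let $\tau=(1+\sqrt5)/2$, $Q(u)=u_1^2-u_1u_2-u_2^2$ and
$$
\p(u)=\max\big(|Q(u)|^{1/2},\,-u_1,\,-u_2\big).
$$
Then
$$
\log\frac{N(H_\p,B)}B\sim\frac{(\log\log B)^2}{2\log\tau}.
$$
\end{prop}

\proof The form $Q(n)$ is the norm of $n_1-\tau n_2$. The function $\p$ is adapted
to the set $\cC$ of pairs $e^{(k)}=(F_{k+1},F_k)$, $k\ge1$, of consecutive
Fibonacci numbers. It has only finitely many other critical vectors. We have
$|e^{(k)}|\asymp\tau^k$, so
\begin{equation}
\sum_{|e^{(k)}|\le D}\log\frac D{|e^{(k)}|}
=\frac{(\log D)^2}{2\log\tau}+O(\log D).
\label{fib}
\end{equation}

For the upper bound we use \ref{rankin} with $\delta=1/(\kappa_0L)$. The critical
vectors $e$ contribute at most $\sum_e\log\zeta_K(1+|e|/L)$ to the logarithm of
the product. By (\ref{fib}) this is $(\log L)^2/(2\log\tau)+O(\log L)$.

Any other $n\ne0$ satisfies $\p(n)\ge\max(2,|Q(n)|)^{1/2}$. There are at most $j$
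ideals of norm $j$ in $\Z[\tau]$. Hence for $R\ge1$ there are $O(j\log2R)$ vectors
with $|Q(n)|=j$ and $|n|\le R$. So the non-critical vectors contribute
$$
\ll\log L\sum_{v\nmid\infty}\sum_{j\ge1}j\,q_v^{-\max(2,j)^{1/2}}\ll\log L.
$$

For the lower bound note that $\nu(D/\log q_v)\ll\log D$. This gives
$\log\Pi(D)\ll(\log D)^2$. Keeping only the places with $q_v>(\log D)^2$, and
using $\log(1+t)\ge t-t^2$, we also obtain
$$
\log\Pi(D)\ge\sum_{e\in\cC}\ \sum_{(\log D)^2<q_v\le\exp(D/\ell(e))}\frac1{q_v}-O(1)
\ge\frac{(\log D)^2}{2\log\tau}-O(\log D\log\log D).
$$
It remains to apply \ref{lower} with $D=L/(\log L)^3$. \qed

To obtain faster growth we prescribe the critical vectors.

\begin{lem}\label{interp}
Let $\cC\subset\Z^d_{>0}$ be an infinite set of primitive vectors. Suppose that
the set $Z$ of accumulation points of $\{\hat e:e\in\cC\}$ contains no rational
direction. Then there is a function $\p$ adapted to $\cC$ such that
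$\p(n)\ge2|n|^{1/2}$ for all primitive $n\notin\cC_0\cup\cC$.
\end{lem}

\proof The set $Z$ is closed, non-empty and contained in $\R_{\ge0}^d$. On the
unit sphere put
$$
f_0(w)=\sup_{n\ {\rm primitive}}\ 2|n|^{-1/2}
\min\Big(1,\frac{\dist(w,Z)}{\dist(\hat n,Z)}\Big).
$$
This is a uniform limit of finite maxima, so it is continuous. It vanishes
exactly on $Z$. We have $f_0\le2$ and $f_0(\hat n)\ge2|n|^{-1/2}$ for primitive
$n$.

For $e\in\cC_0\cup\cC$ put $f_e(w)=|e|^{-1}+C_e|w-\hat e|$. We choose
$C_e\ge|e|$ so large that $f_e(\hat n)\ge2|n|^{-1/2}$ for all primitive $n\ne e$.
This is possible because the inequality is automatic for $|n|\ge4|e|^2$.

Let $\p$ be the homogeneous function which equals $\min(f_0,\inf_ef_e)$ on the
sphere. It has the required values on primitive vectors. It is continuous at the
points of $Z$, since $0\le\p\le f_0$. We have $f_e(w)\ge f_0(w)$ whenever
$|w-\hat e|\ge2/|e|$. So near a point outside $Z$ only finitely many $e$ matter,
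and $\p$ is continuous and positive there. \qed

\begin{lem}\label{dense}
For every $0<\beta\le d$ there is a set $\cC$ as in {\rm\ref{interp}} with
$\nu(R)\asymp R^\beta$ for large $R$.
\end{lem}

\proof Enumerate all primitive vectors as $n_1,n_2,\dots$. For a small $\e>0$ put
$r_j=\e2^{-j}/|n_j|$. Let $\cC'$ be the set of primitive $e\in\Z^d_{>0}$ such that
$|\hat e-\hat n_j|>r_j$ for all $j$ with $n_j\ne e$. Its directions do not
accumulate at any rational direction.

Suppose that a vector $e$ with $|e|\le R$ is excluded by $n_j$. Then
$1\le|e\wedge n_j|\le R|n_j|r_j$, so $2^j\le R$. Moreover $e$ lies within distance
$Rr_j$ of the line $\R n_j$. For each $j$ this leaves
$$
O(R(1+Rr_j)^{d-1})=O(R+\e2^{-j}R^d)
$$
possibilities. Thus $O(R\log R+\e R^d)$ vectors of length at most $R$ are
excluded. If $\e$ is small, the counting function of $\cC'$ is therefore
$\asymp R^d$.

Order $\cC'$ by length, and let $\cC$ consist of the elements with indices
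$\lceil i^{d/\beta}\rceil$, $i\ge1$. The $i$-th of them has length
$\asymp i^{1/\beta}$. \qed

\begin{theo}\label{exotic}
For every $0<\alpha\le d/(d+1)$ there is a canonical adelic height $H$ on $\Gm^d$
with $a=1$ and
$$
\log\frac{N(H,B)}B\asymp\Big(\frac{\log B}{\log\log B}\Big)^\alpha.
$$
\end{theo}

\proof Write $\alpha=\beta/(\beta+1)$ with $0<\beta\le d$. Take $\cC$ from
\ref{dense} and $\p$ from \ref{interp}.

The positive multiples of the vectors of $\cC_0\cup\cC$ contribute $O(R^\beta/q)$
to the sum in (\ref{beta}). All other $n\ne0$ satisfy $\p(n)\ge2|n|^{1/2}$, and
they contribute $O(q^{-2})$. So the upper bound follows from \ref{upper}.

By \ref{primes} we have $\log\Pi(D)\ll(D/\log D)^\beta$. The places with
$D^{\beta+1}<q_v\le D^{2\beta+2}$ give the opposite inequality, since the sum of
$1/q_v$ over them is $\gg1$. Hence, for a small constant $\e>0$, the number
$$
D=\e L^{1/(\beta+1)}(\log L)^{\beta/(\beta+1)}
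$$
satisfies the hypotheses of \ref{lower} for all large $B$. For this $D$ we have
$\log\Pi(D)\gg(L/\log L)^\alpha$, which gives the lower bound. \qed

\section{Main theorem}

\begin{theo}
Let $T$ be a torus of dimension $d$ over a number field $K$, and let $H$ be an
adelic height on $T$ with support function $\psi$. Put $a=a(\psi)$. Then
$N(H,B)=B^{a+o(1)}$, and the following statements hold.

{\rm (i)} If $\psi$ is H\"older continuous with an exponent $>1-1/d$, then
$$
N(H,B)\sim c(H)B^a(\log B)^{b-1},\qquad c(H)>0.
$$

{\rm (ii)} If $H$ is canonical, then there is a constant $C$ such that for large
$B$
$$
N(H,B)\le B^a\exp\big(C(\log B/\log\log B)^{d/(d+1)}\big).
$$

{\rm (iii)} Let $T=\Gm^d$ with $d\ge2$. Then {\rm (i)} is false for the exponent
$1-1/d$. For every $0<\alpha\le d/(d+1)$, the function $\log(N(H,B)/B^a)$ has the
order $(\log B/\log\log B)^\alpha$ for some canonical $H$. In particular
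{\rm (ii)} is optimal up to the value of $C$.
\end{theo}

\proof The first assertion is \ref{exponent}. Statement (i) follows from
\ref{holder} and \ref{asymp}, and (ii) is \ref{upper} with $\beta=d$. Statement
(iii) combines \ref{critical} and \ref{exotic}. \qed

\begin{coro}
The Batyrev--Manin formula holds on every torus over a number field for every
adelic height whose support function is convex or a difference of convex
functions.
\end{coro}

\end{document}
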